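\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\K}{\mathbb K}\newcommand{\T}{\mathbb T}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}\newcommand{\fn}{\mathfrak n}
\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\ord}{ord}

\title{Plane sets with few differences and few distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Moree and Osburn showed that the hexagonal lattice has asymptotically the fewest distances among plane lattices. We extend this to all $N$-point sets with $O(N)$ difference vectors. Such a set has at least $(0.7044\ldots-o(1))N/\sqrt{\log N}$ distances, the constant is best possible, and sets that come close to it lie almost entirely in a hexagonal lattice. In particular, no periodic set or Meyer quasicrystal has asymptotically fewer distances than the hexagonal lattice of the same density.
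\end{abstract}

\section{Introduction}
Let $D(P)$ be the number of distinct distances in a set $P$ of $N$ points of the plane. Erd\H os \cite{Er} observed that a square grid has $D(P)\ll N/\sqrt{\log N}$, and Guth and Katz \cite{GK} proved that always $D(P)\gg N/\log N$. We are concerned with the exact constant, and with the sets that attain it.

For $\Lambda\subset\R^2$ let $N_\Lambda(x)$ count the distinct squared distances of $\Lambda$ in $(0,x]$. The \emph{Erd\H os number} of a set $\Lambda$ of upper density 1 is
$$E_\Lambda=\liminf_{x\to\infty}\frac{N_\Lambda(x)\sqrt{\log x}}{x}.$$
Let $\Sigma$ be the hexagonal lattice of covolume 1. Completing the work of Conway and Sloane \cite{CS} in higher dimensions, Moree and Osburn \cite[Theorem 1]{MO} proved that every other \emph{lattice} $L$ of covolume 1 satisfies
\begin{equation}\label{MO}
E_L>E_\Sigma=2^{-3/2}3^{1/4}\prod_{p\equiv2\ (3)}(1-p^{-2})^{-1/2}=0.5533\ldots
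\end{equation}
We replace the lattice by a hypothesis on the size of the difference set alone.

\begin{Thm}\label{main}
Let $P$ run through a sequence of finite plane sets with $N=|P|\to\infty$ and $|P-P|=O(N)$. Then
\begin{equation}\label{bound}
D(P)\ge\Bigl(\frac4\pi E_\Sigma-o(1)\Bigr)\frac N{\sqrt{\log N}},\qquad\frac4\pi E_\Sigma=0.7044\ldots
\end{equation}
If moreover $D(P)\le0.79N/\sqrt{\log N}$, then all but $o(N)$ points of $P$ lie in a set similar to $\Sigma$.
\end{Thm}

The constant in (\ref{bound}) is optimal: the $N$ points of $\Sigma$ in a large disc have at most $(4+o(1))N$ differences and squared diameter $(4/\pi+o(1))N$.

\begin{Thm}\label{infinite}
Let $\Lambda\subset\R^2$ have upper density $1$, and suppose that $\Lambda-\Lambda$ has $O(R^2)$ points of length at most $R$, as $R\to\infty$. Then $E_\Lambda\ge E_\Sigma$. If $\Lambda$ is periodic, that is, a finite union of translates of a lattice, then equality holds only if $\Lambda$ is isometric to $\Sigma$.
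\end{Thm}

This contains (\ref{MO}). It also applies to Meyer sets (relatively dense sets with uniformly discrete difference set), such as the vertices of a Penrose tiling, and to all their subsets of positive density.

\subsection{On a conjecture of Conway and Sloane}
Conway and Sloane \cite{CS} conjectured that large sets with the fewest distances lie in a lattice of least Erd\H os number. Erd\H os and Fishburn \cite{EF} made a related conjecture in the plane, and finite pieces of lattices are studied in \cite{Ba,Few}. Theorem \ref{main} proves the asymptotic form of the planar conjecture for sets with $O(N)$ differences. We have not been able to remove this hypothesis; doing so would also prove Erd\H os' conjecture that $D(P)\gg N/\sqrt{\log N}$. Nor do we address the conjecture of Schmutz Schaller on individual lengths discussed in \cite{MO}.

Lattices are not the only competitors. By an upper bound sieve, the integers of any fixed CM field whose conjugates are at most $B$ also have $O(N/\sqrt{\log N})$ distances. Accordingly, Sections 2 and 3 give a lower bound $c_KN/\sqrt{\log N}$ for dense sets of integers in a number field $K$. Section 4 shows that $c_K$ is least for $\Q(\sqrt{-3})$. Section 5 reduces the general problem to this case.

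Several ideas are borrowed. Counting norms, and exchanging a prime factor for its conjugate, go back to Landau, Bernays \cite{Be} and Odoni \cite{Od}. We use Selberg's sieve as a majorant with small Fourier coefficients, following Ramar\'e and Green and Tao \cite{GT}. Proposition \ref{dense} combines the Fourier approach to distances in dense sets \cite{Bo,Ma} with the argument of Daboussi and K\'atai \cite{Ka}. For the link between heights and the growth of sums $\sum s_iu^i$, used in Lemma \ref{rot}, compare \cite{BV}. The facts we need on ideles are in \cite{La}.

\section{Population fraction of relative norm forms}
We identify the plane with $\C$. A number field $K\subset\C$ is \emph{admissible} if it is not real and is stable under complex conjugation. Put $F=K\cap\R$, $m=[K:\Q]$ and $\Nm v=v\bar v$. Degrees will always be bounded, and implied constants may depend on the bound. We write $|\fa|$ for the absolute norm of an ideal, $\Delta_K$ for the absolute value of the discriminant, and $\kappa_K$ for the residue of $\zeta_K$ at 1. The words split, inert and ramified refer to $K/F$. Let $t$ be the number of ramified finite primes $\q$ of $F$, and put
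$$Z=\prod_{\q\text{ ramified}}(1-|\q|^{-1})^{-1}\prod_{\q\text{ inert}}(1-|\q|^{-2})^{-1},\qquad
\gamma=\frac{2^{1-t}}{\kappa_F\sqrt{\Delta_F}}\sqrt{\frac{\kappa_KZ}\pi}.$$

We use the measure $dx$ on $\R$ and $2\,dx\,dy$ on $\C$, and give local rings of integers measure 1. Let $\mu=\prod\mu_w$ be the resulting measure on
$$\K=K_\infty\times\widehat O_K=\prod_w\K_w,\qquad K_\infty=K\otimes\R,$$
where $w$ runs over the places of $F$. Let $\lambda_w$ be the measure of $F_w$ restricted to $\Nm\K_w$, rescaled to have mass 1 if $w$ is finite. Put $\lambda=\prod\lambda_w$. For a large parameter $B$ we write
$$v^\flat=(v/B,v)\quad(v\in K),\qquad n^\sharp=(n/B^2,n)\quad(n\in F),\qquad\ell=\frac{B^m}{\sqrt{\log B^m}}.$$

\begin{Lem}\label{landau}
Fix $K$ and a bounded, relatively open set $\mathcal O\subset\Nm\K$. At least $(\gamma\lambda(\mathcal O)-o(1))\ell$ integers $n\in O_F$ satisfy $n^\sharp\in\mathcal O$.
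\end{Lem}
\begin{proof}
By exhaustion we may assume that $\mathcal O$ is defined at a finite set $S$ of places, containing the infinite and the ramified ones, by small balls of nonzero local norms. Then $(n)$ is a fixed ideal times an ideal $\fn$ prime to $S$. The condition outside $S$ is that inert primes divide $\fn$ to even powers. Let $b(\fn)$ be its indicator.

Let $\psi$ be a Hecke character of $F$, unramified outside $S$ and trivial on the diagonal $\R_{>0}$. The square of $\sum b(\fn)\psi(\fn)|\fn|^{-s}$ is $L_K(s,\psi\circ\Nm)$ times an Euler product converging absolutely for $\Re s>1/2$. By the Selberg--Delange method \cite[II.5]{Te},
$$\sum_{|\fn|\le y}b(\fn)\psi(\fn)=o(y/\sqrt{\log y})$$
unless $\psi$ is trivial or is the character $\chi$ of $K/F$. We have $b\chi=b$, and by the same method the mean of $b$ over the ideals prime to $S$ of norm at most $y$ is asymptotic to $\delta_S/\sqrt{\log y}$, where
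$$\delta_S=\frac1{\kappa_F}\sqrt{\frac{\kappa_KZ}\pi}\prod_{\q\in S\text{ inert}}(1+|\q|^{-1}).$$
By Weyl's criterion we may therefore replace $b(\fn)$ in our count by $\delta_S(1+\chi(\fn))/\sqrt{\log B^m}$. As $n$ is a local norm on $S$, reciprocity gives $\chi(\fn)=1$. It remains to count all $n\in O_F$ in the given balls. The unscaled measure of $\Nm\K_\q$ is $1$, $1/2$ or $(1+|\q|^{-1})^{-1}$ according as $\q$ is split, ramified or inert, and the result follows.
\end{proof}

\subsection{On sifting out half of the primes}
For any number field $L$ the function
\begin{equation}\label{xi}
s(s-1)\Delta_L^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}\bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_L(s)
\end{equation}
increases for $s\ge1$, by its Hadamard product \cite{St}.

Let $\Phi$ contain one prime from each split pair $\p\ne\bar\p$ of $K$. Let $z\ge\Delta_K$, let $R\ge z^2$ be large, and put $\cP=\{\p\in\bar\Phi:z<|\p|\le R\}$. We have $\log\zeta_K(1+1/\log y)=\sum_{|\p|\le y}|\p|^{-1}+O(1)$. Comparing (\ref{xi}) at the points corresponding to $y=z$ and $y=R$ gives, uniformly in $K$,
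\begin{equation}\label{Pi}
\Pi:=\prod_{\p\in\cP}(1-|\p|^{-1})^{-1}\ll\sqrt{\log R/\log z}.
\end{equation}
For fixed $K$ and $z$ we have $\Pi\asymp\sqrt{\log R}$. Given $0<\eta<1$, let $\Omega(v)$ count the $\p\in\cP$ with $|\p|\le R^\eta$ that divide $v$.

\begin{Lem}\label{sieve}
There is a function $\nu\ge0$ on $O_K$ with the following properties.

{\rm(i)} If exactly $k$ primes of $\cP$ divide $v$, then $\nu(v)\ll4^k\Pi$. If $k=0$, then $\nu(v)\gg\Pi$.

{\rm(ii)} Both $\nu$ and $\nu\Omega$ are linear combinations of additive characters whose conductors $\q$ are composed of primes of $\cP$ and satisfy $|\q|\le R^3$. The coefficients are $O(|\q|^{-1/2})$. The constant terms are $1$ and $O(\eta^2)$ respectively.
\end{Lem}
\begin{proof}
Let $\q$ run over the squarefree products of primes of $\cP$. Put
$$\psi_\q(v)=\prod_{\p|\q}\frac{1-|\p|1_\p(v)}{|\p|-1},\qquad y_\q=\max\Bigl(0,1-\frac{\log|\q|}{\log R}\Bigr),$$
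$$G=\sum_\q\frac{y_\q^2}{\varphi(\q)},\qquad\nu=\frac1G\Bigl(\sum_\q y_\q\psi_\q\Bigr)^2.$$
The $\psi_\q$ are orthogonal with mean square $1/\varphi(\q)$, so $\nu$ has mean 1. Under the probability measure $1/(\Pi\varphi(\q))$, the primes $\p$ divide $\q$ independently with probabilities $1/|\p|$. For a small constant $c$, no prime of norm above $R^c$ occurs with probability $\gg1$. Given this, Markov's inequality shows that $|\q|\le\sqrt R$ with probability at least $1/2$. Hence $G\asymp\Pi$. Now (i) follows, since $\sum y_\q\psi_\q(v)$ has modulus at most $2^k\Pi$, and is at least $G$ if $k=0$.

Suppose that $|y'_{\mathfrak r}|\le Y$ for all $\mathfrak r$. Write $\beta=\sum y'_{\mathfrak r}\psi_{\mathfrak r}=\sum_{\mathfrak e|\q}\psi_{\mathfrak e}\beta_{\mathfrak e}$, where $\beta_{\mathfrak e}$ involves no prime of $\q$ and has mean square at most $Y^2\Pi$. The Fourier coefficients of $\psi_\p$ and $\psi_\p^2$ have modulus at most $1/\varphi(\p)$. So those of $\beta^2$ of conductor $\q$ have modulus at most $Y^2\Pi3^{\omega(\q)}/\varphi(\q)$, where $\omega(\q)$ counts the prime factors. This proves (ii) for $\nu$. For $\nu\Omega$, apply it with $Y=\log|\p|/\log R$ to
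$$G\nu1_\p=1_\p\Bigl(\sum_{\p\nmid\mathfrak r}(y_{\mathfrak r}-y_{\p\mathfrak r})\psi_{\mathfrak r}\Bigr)^2$$
and sum over $\p$.
\end{proof}

Identify $O_K$ with $\Z^m$. Let $\Psi$ be $1_\fd\nu$ or $1_\fd(\nu-1)$, with $\fd$ prime to $\cP$ and $|\fd|\le R$, or let it be $\nu\Omega$ minus its constant term. The characters occurring in $\Psi$ have order at most $R^4$, so they are $R^{-8}$-separated in $(\R/\Z)^m$. Summing geometric series over a cube $I$ of side $b\ge R^{8m+10}$ gives, for every character $\xi$,
\begin{equation}\label{exp}
\sum_{v\in I}\Psi(v)\xi(v)=a_\theta\sum_{v\in I}(\theta\xi)(v)+O(b^mR^{-2}),
\end{equation}
where $a_\theta\theta$ is the term of $\Psi$ with $\theta$ nearest to $\bar\xi$.

\section{On the norms of a difference set}
Put $c_w=1$ if $w$ is finite. Otherwise put
$$c_w=\frac2\pi,\qquad\frac2{1+\log4},\qquad\frac8{\pi(1+\log16)},$$
according as $w$ is real and nonsplit, real and split, or complex.

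\begin{Prop}\label{local}
For compact sets $A,A'\subset\K$,
$$\lambda(\Nm(A-A'))\ge\sqrt{\mu(A)\mu(A')}\prod_wc_w.$$
\end{Prop}
\begin{proof}
We first treat one place $w$, and may assume that both sets have positive measure. If $w$ is finite and nonsplit, then $\lambda_w$ is the image of $\mu_w$ and the inequality is clear. If $w$ is real and nonsplit, then $2\pi\lambda_w$ is the image of $\mu_w$, and we apply the Brunn--Minkowski inequality.

Otherwise $A,A'\subset F_w^2$ and $\Nm(x,y)=xy$. Let $(k,\omega)$ be $(0,1)$, $(1,2)$ or $(2,2\pi)$ according as $w$ is finite, real or complex. Nonempty compact sets $X,X'\subset F_w$ satisfy
\begin{equation}\label{BM}
\omega\max_{x\in X,\,x'\in X'}|x-x'|_w\ge|X-X'|\ge\max\bigl(|X|,|X'|,2^k\sqrt{|X||X'|}\bigr),
\end{equation}
where $|X|$ is the measure and $|\cdot|_w$ is the module. Let $\alpha(s)$ be the measure of the set of $x$ whose fibre $A_x$ has measure at least $s$, and let $s_0=\max|A_x|$. Define $\alpha'$ and $s_0'$ likewise, and put $E=\omega|\Nm(A-A')|$. The set $\Nm(A-A')$ contains $(x-x')(A_x-A'_{x'})$. Applying (\ref{BM}) to the level sets and to the fibres gives, for $0<s\le s_0$ and $0<s'\le s_0'$,
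$$E\ge4^k\sqrt{s\alpha(s)s'\alpha'(s')},\qquad E\ge\alpha(s)s_0',\qquad E\ge\alpha'(s')s_0.$$
Put $p=\sup s\alpha(s)/E$ and $p'=\sup s\alpha'(s)/E$, so that $16^kpp'\le1$. Then
$$\mu_w(A)=\int_0^{s_0}\alpha(s)\,ds\le Ep\,J\Bigl(\frac{s_0}{ps_0'}\Bigr),\qquad J(y)=\int_0^y\min(1,1/s)\,ds,$$
and symmetrically for $A'$. With $j=1+k\log4$, the inequality $1+x\le e^x$ gives $J(y)\le j(y/4^k)^{1/j}$. Therefore
$$\mu_w(A)\mu_w(A')\le E^2j^216^{-k}(16^kpp')^{1-1/j}\le E^2j^216^{-k},$$
which is the claim.

Next suppose that the inequality holds in two factors, with constants $c_1$ and $c_2$. For $A,A'$ in their product, let $f$, $f'$ and $c_2h$ be the measures of the fibres of $A$, $A'$ and $\Nm(A-A')$ over the first factor. Then $h(\Nm(x-x'))\ge\sqrt{f(x)f'(x')}$, whence
$$\lambda_1\{h\ge\sqrt{ss'}\}\ge c_1\sqrt{\mu_1\{f\ge s\}\,\mu_1\{f'\ge s'\}}.$$
In logarithmic coordinates the Pr\'ekopa--Leindler inequality \cite{Ga} says that nonnegative functions on $(0,\infty)$ with $g_0(\sqrt{ss'})^2\ge g_1(s)g_2(s')$ satisfy $(\int g_0)^2\ge\int g_1\int g_2$. So the inequality holds in the product with constant $c_1c_2$. Finally, the measure of a compact set is the limit of the measures of its projections to finitely many places.
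\end{proof}

We define
\begin{equation}\label{cK}
c_K=\gamma\sqrt{\Delta_K}\prod_wc_w.
\end{equation}
Fix $K$, and let $P\subset O_K$ have $N\asymp B^m$ elements, with all conjugates $O(B)$. Along a subsequence the measures $\sqrt{\Delta_K}B^{-m}\sum_{v\in P}\delta_{v^\flat}$ converge weakly to $f\mu$, where $0\le f\le1$. The function $\phi(y)=\int f(x)f(x-y)\,d\mu(x)$ is continuous, so $U=\{\phi>0\}$ is open.

\begin{Prop}\label{dense}
Along this subsequence,
$$D(P)\ge(\gamma\lambda(\Nm U)-o(1))\ell\ge(c_K-o(1))\frac N{\sqrt{\log N}}.$$
\end{Prop}
\begin{proof}
With respect to a suitable sequence of neighbourhoods of 0, almost every point of $\{f>0\}$ is a density point. Differences of density points lie in $U$. Applying Proposition \ref{local} to compact sets of such points gives the second inequality.

\emph{Choice of primes.} Let $\T$ be the group of elements of norm 1, regarded as an algebraic group over $F$. By Hilbert's Theorem 90, $s\mapsto s/\bar s$ maps the idele class group of $K$ onto the compact group $\mathcal G=\T(\A_F)/\T(F)$. Let $t_\p\in\T(\A_F)$ be the image of a uniformizer at $\p$. By Hecke's equidistribution theorem, $\sum1/|\p|$ diverges over the split $\p$ with $t_\p$ in any given nonempty open subset of $\mathcal G$. Running repeatedly through a countable base, we can choose $\Phi$ so that this remains true for $\p\in\Phi$.

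Consider an open set $U'\subset U$, defined by conditions at a finite set $S$ of places, and a symmetric neighbourhood $\cW$ of 1 in $\T(\A_F)\cap\K$, such that $\cW^2U'$ has compact closure in $U$. Take $z$ larger than $\Delta_K$ and than the norms of the primes over $S$. Call $n\in\Nm U'$ \emph{ample} if the sets $t_\p\cW$ cover $\mathcal G$, where $\p$ runs over the primes of $\Phi$ outside $S$ that divide $n$ and have $|\p|\le z$. This is an open condition. By the Borel--Cantelli lemma it fails on a set whose $\lambda$-measure tends to 0 as $z\to\infty$.

The map $\Nm:\K\to\Nm\K$ is open, and finitely many sets $\Nm U'$ cover $\Nm U$ up to arbitrarily small measure. By Lemma \ref{landau} it suffices to show, for fixed $U'$ and $z$, that only $o(\ell)$ nonzero $n\in O_F$ with $n^\sharp$ ample fail to be squared distances of $P$. Suppose instead that at least $\delta\ell$ fail, with $\delta>0$ fixed.

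\emph{Representing the missing values.} Let $n$ be such a value. Choose $y\in U'$ with $\Nm y=n^\sharp$ that is a unit at the primes of $\bar\Phi$ outside $S$. By Hasse's norm theorem $n=\Nm v_0$ for some $v_0\in K$. By ampleness, $y/v_0^\flat\in t_\p\cW\zeta$ for some $\zeta\in\T(F)$ and some $\p\in\Phi$ outside $S$ with $\p|n$ and $|\p|\le z$. Then $v=\zeta v_0$ is an integer of norm $n$, with $v^\flat\in\cW U'$, and no prime of $\bar\Phi$ of norm above $z$ divides it. Let $Y$ contain one such $v$ for each missing $n$. Lemma \ref{sieve}, with $R$ a small power of $B$, gives
\begin{equation}\label{major}
1_Y\ll\frac{\nu1_I}{\sqrt{\log B}},
\end{equation}
where $I$ is a cube of side $\asymp B$. In particular $|Y|\ll\ell$.

Take a finite set $\cF$ of primes $\p\in\Phi$ with $|\p|>z$ and $t_\p\in\cW\T(F)$, such that $L=\sum_\cF1/|\p|$ is large. Implied constants do not depend on $\cF$ unless indicated. For $\p\in\cF$ choose $\zeta_\p\in\T(F)\cap t_\p^{-1}\cW$, and put
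$$h=\sum_{v\in Y}\ \sum_{\p\in\cF,\ \p|v}\delta_{\zeta_\p v}.$$
Every $v'$ in the support of $h$ is an integer outside $P-P$, with $v'^\flat\in\cW^2U'$. By (\ref{exp}), $\sum_I\nu\,(\sum_\cF1_\p-L)^2\ll LB^m$. So (\ref{major}) and Cauchy's inequality give
\begin{equation}\label{mass}
\sum h=L|Y|+O(\sqrt L\,\ell).
\end{equation}

\emph{The Fourier transform of $h$.} In the same way, for a character $\xi$ of $O_K$,
$$|\hat h(\xi)|^2\ll\frac\ell{\sqrt{\log B}}\sum_{\p,\p'\in\cF}\ \sum_{v\in I\cap\p\cap\p'}\nu(v)\,\xi\bigl((\zeta_\p-\zeta_{\p'})v\bigr).$$
The terms with $\p=\p'$ sum to $O(LB^m)$. Suppose that another inner sum exceeds $B^m/|\cF|^2$ in modulus. Extend the character in it from $\p\p'$ to $O_K$. By (\ref{exp}) and Lemma \ref{sieve}(ii), the extension is within $O_\cF(1/B)$ of a character of order $O_\cF(1)$. The same is then true of $\xi$, because $(\zeta_\p-\zeta_{\p'})\p\p'$ is a fixed nonzero ideal. Call such $\xi$ \emph{major}. For all other $\xi$ we have $\hat h(\xi)\ll\sqrt L\,\ell$.

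Let $\sigma$ be the uniform probability measure on the points of $qO_K$ with coordinates in $[-\varepsilon B,\varepsilon B]$. If $q$ is divisible enough and $\varepsilon$ small enough in terms of $\cF$, then $|1-\hat\sigma^2|\le1/L$ at major characters. Hence $\hat h(1-\hat\sigma^2)\ll\sqrt L\,\ell$ everywhere. Put $r_P=1_P*1_{-P}$. Since $\sum hr_P=0$, Parseval's identity gives
$$\sum h\cdot(r_P*\sigma*\sigma)\ll\sqrt L\,\ell N.$$
On the other hand, by weak convergence, $\sqrt{\Delta_K}B^{-m}(r_P*\sigma*\sigma)(v)$ is uniformly within $o(1)$ of an average of $\phi$ over a neighbourhood of $v^\flat$. Our choice of $q$ and $\varepsilon$ can make this neighbourhood as small as we please. Hence $r_P*\sigma*\sigma\gg N$ on the support of $h$. For large $L$ this contradicts (\ref{mass}).
\end{proof}

\section{On explicitly bounding the constant $c_K$}
\begin{Prop}\label{const}
For $K=\Q(\sqrt{-3})$ we have $c_K=4E_\Sigma/\pi$. Every other admissible field has $c_K^2\ge192/\pi^5$, and so $c_K>0.79$.
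\end{Prop}
\begin{proof}
For the first assertion insert $\kappa_K=\pi/(3\sqrt3)$ and $t=1$ in (\ref{cK}).

Let $F$ have $a\ge1$ nonsplit real places, $b$ split real places and $c$ complex places. Compare (\ref{xi}) at $s=1$ and $s=2$, and use $\zeta_F(2)\le(\pi^2/6)^{[F:\Q]}$. This gives
\begin{equation}\label{res}
\sqrt{\Delta_F}/\kappa_F\ge\tfrac12(6/\pi)^{a+b}(72/\pi^3)^c.
\end{equation}
Give the ideles the measure $dx/|x|_w$ at infinite places, and give the local units measure 1. By the class number formula, the idele classes of module 1 of $K$ have volume $\kappa_K\sqrt{\Delta_K}$, and likewise for $F$. So $\mathcal G\cong\A_K^*/\A_F^*K^*$ has volume $2V$, where
$$V=\frac{\kappa_K\sqrt{\Delta_K}}{\kappa_F\sqrt{\Delta_F}}.$$
In the quotient measure, the integral points of $\T$ at a finite place have volume 2 if the place ramifies, and 1 otherwise. In $\T_\infty=(S^1)^a\times(\R^*)^b\times(\C^*)^c$, each circle has length $2\pi$ and the other factors carry $dx/|x|_w$. Thus $2V\ge2^t\mathcal V$, where $\mathcal V$ is the covolume in $\T_\infty$ of the units of relative norm 1. Inserting this and (\ref{res}) in (\ref{cK}), we find
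\begin{equation}\label{lower}
c_K^2\ge\frac{\beta\mathcal V}\pi\Bigl(\frac{24}{\pi^3}\Bigr)^a1.34^b\,1.05^c,\qquad\beta=\frac{Z\sqrt{\Delta_K}}{2^t\Delta_F}.
\end{equation}
Here $\beta\ge1$, since a ramified prime of norm $q$ contributes at least $q^{3/2}/(2q-2)>1$.

Suppose that $b=c=0$. Then $\mathcal V=(2\pi)^a/w_K$, where $w_K$ is the number of roots of unity in $K$. Hence $c_K^2\ge\beta(48/\pi^2)^a/(\pi w_K)$. If $a=1$ and $w_K\ne6$, this is at least $24/\pi^3>0.77$, as $\beta\ge2$ for $\Q(i)$. If $a=2$, then $w_K\le12$ and we obtain $192/\pi^5=0.627\ldots$ If $a\ge3$, then $\varphi(w_K)\le2a$ gives $w_K\le4a^2$, and the bound exceeds 1.

Suppose that $b+c\ge1$. A unit $\zeta\ne1$ of relative norm 1 satisfies $\prod_{w|\infty}|2-\zeta-\zeta^{-1}|_w\ge1$. Also $|2-e^s-e^{-s}|\le4\sinh^2(|s|/2)$, which is less than 1 for $|s|<l:=2\operatorname{arsinh}(1/2)=0.9624\ldots$ In $\T_\infty$ take the product of the full circles and the exponentials of open intervals or discs of diameter $l$. Shrink one interval or disc so that its measure is divided by $2^a$. By the convexity of $\sinh$ this gains a factor $4^{-a}$ in the product above, while each circle costs a factor at most 4. So no two points of this set differ by a unit, and
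$$\mathcal V\ge\pi^al^b(\pi l^2/2)^c.$$
Now (\ref{lower}) gives $c_K^2\ge2.43^a\,1.28^b\,1.5^c/\pi>0.9$.
\end{proof}

\section{Reduction to a number field}
\begin{Prop}\label{structure}
Let $P$ be as in Theorem \ref{main}, with $D(P)\ll N/\sqrt{\log N}$. After passing to a subsequence and deleting $o(N)$ points of $P$, we can find a fixed admissible field $K$ and sets $P'\subset O_K$, with all conjugates $O(N^{1/m})$, such that $|P'|=|P|$ and $D(P')=D(P)$. If $K=\Q(\sqrt{-3})$, then $P'$ is similar to $P$.
\end{Prop}

The proof occupies this section. We pass to subsequences freely, and constants may depend on the sequence. Write $\|\alpha\|$ for the largest modulus of a conjugate of $\alpha$. Three standard facts hold uniformly for fields of bounded degree. There are $O_\varepsilon(y^{1+\varepsilon})$ integral ideals of norm at most $y$. A fractional ideal has $O((\log2Y)^m)$ generators $u$ with $\|u\|,\|1/u\|\le Y$. Finally, $O_K$ has a basis of size $\Delta_K^{O(1)}$, in which the coordinates of any $\alpha$ are $\ll\Delta_K^{O(1)}\|\alpha\|$.

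\subsection{An algebraic model}
By Freiman's theorem \cite[Chapter 5]{TV}, $P$ lies in a generalized arithmetic progression of bounded rank and size $O(N)$. So $P$ is a translate of $\iota(A)$, where $\iota:\Z^r\to\C$ is a homomorphism, injective on $A$, and
$$A-A\subset Q=\{x\in\Z^r:|x_j|\le N_j\},\qquad N_1\ge\dots\ge N_r\ge1,\qquad|Q|\asymp N.$$
The translates of $A$ by $\ker\iota$ are disjoint, so $\iota$ is $O(1)$-to-one on each fixed dilate of $Q$. As $N_1\gg N^{1/r}$, we have $\iota(e_1)\ne0$.

Choose $r$ minimal over all subsequences and all deletions of $o(N)$ points. Then there is $\delta>0$ such that
\begin{equation}\label{min}
\#\{(a,a')\in A^2:a-a'\notin S\}\ge\delta N^2
\end{equation}
for every proper subspace $S\subset\Q^r$. Otherwise a coset of such an $S$ would contain all but $o(N)$ points of $A$. By the discrete John theorem \cite[Lemma 3.36]{TV}, $S\cap Q$ lies in a progression of rank less than $r$ and size $O(N)$, contrary to minimality.

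Consider the integral linear forms, with coefficients at most $N^3$, in the entries of the Gram matrix of $\iota(e_1),\dots,\iota(e_r)$. They are quadratic polynomials in $2r$ real variables. Their signs at $\iota$ are also taken at an algebraic point of degree $O(1)$ and height $N^{O(1)}$. Indeed, take a sample point of a cylindrical algebraic decomposition \cite[Chapter 11]{BPR}; each polynomial used to construct it comes from boundedly many of the given ones.

Replace $\iota$ by this point and clear denominators. This preserves $D(P)$ and injectivity on $A$. Now $\iota(\Z^r)\subset O_{\mathcal L}$ for an admissible field $\mathcal L$ of bounded degree, and $\|\iota(x)\|\le N^{O(1)}$ on $Q$.

Define the \emph{complexity} $\cC$ as the least integer for which there are an admissible field $K\subset\mathcal L$ and $\alpha\in\C^*$ with
\begin{equation}\label{cx}
\Delta_K\le\cC,\qquad\alpha\iota(\Z^r)\subset O_K,\qquad\|\alpha\iota(x)\|^m\le\cC N\quad(x\in Q).
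\end{equation}
If there is no such integer below $N$, put $\cC=N$.

If $\cC$ is bounded on a subsequence, then by Hermite's theorem we may fix $K$, and a translate of $\alpha\iota(A)$ serves as $P'$. If $K=\Q(\sqrt{-3})$, the new Gram matrix is proportional to an integral matrix with entries $O(N)$. The original one obeys the same linear relations, so $P'$ is similar to $P$.

From now on we assume that $\cC\to\infty$, and seek a contradiction.

\subsection{Rotations of a progression}
\begin{Lem}\label{rot}
There is a constant $c>0$ with the following property. If $\mathcal U$ is a set of at most $\cC^c$ numbers $u\in\mathcal L$ with $u\bar u=1$, then for some proper subspace $S\subset\Q^r$,
$$\sum_{u\in\mathcal U}\#\{x\in3Q\setminus S:u\iota(x)\in\iota(3Q)\}\ll N.$$
\end{Lem}
\begin{proof}
Put $T=\cC^c$, and let $\rho(u)N$ be the number of $x\in3Q$ with $u\iota(x)\in\iota(3Q)$. We may discard $\pm1$ and all $u$ with $\rho(u)<1/T$, and assume that some $u$ remains. Then $K=\Q(\mathcal U)$ is admissible. Let $M$ be the quotient of $K^r$ by the span of the vectors
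\begin{equation}\label{rel}
ux-y\qquad(u\in\mathcal U,\ x,y\in3Q,\ u\iota(x)=\iota(y)).
\end{equation}
Write $[x]$ for the class of $x$ in $M$, and put $X=[3Q]$. The $K$-linear extension of $\iota$ factors through $M$. Hence $|X|\asymp N$ and $|X\cap uX|\gg\rho(u)N$.

We have $|X+uX|\,|X\cap uX|\le|X+X|^2\ll N^2$. By Ruzsa's covering lemma, $X+uX$ is covered by $O(1/\rho(u))$ translates of $X$. By induction,
\begin{equation}\label{growth}
|X+uX+\dots+u^kX|\le(C/\rho(u))^k|X|\qquad(k\ge1).
\end{equation}
Let $H=H(u)$ be the leading coefficient of the primitive minimal polynomial of $u$. By Gauss' lemma, the sums $\sum s_iu^i$ with integer digits $0\le s_i<H$ are distinct. The largest conjugate of $u$ shows the same for digits $0\le s_i\le\|u\|-1$. Multiply these sums by $[e_1]$ and let $k\to\infty$ in (\ref{growth}). Since $N_1/T\to\infty$ for small $c$, we obtain
\begin{equation}\label{height}
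H(u),\ \|u\|\ll1/\rho(u)\le T.
\end{equation}

\emph{We claim that $\dim_KM\ge2$.} Suppose not, and scale $\iota$ so that $\iota(e_1)=1$. Then $\iota$ identifies $M$ with $K$. Some monomials of bounded degree in the integers $H(u)u$ form a $\Q$-basis of $K$. By (\ref{height}), they span a subgroup of $O_K$ of index $q\le T^{O(1)}$, and $\Delta_K\le T^{O(1)}$.

Let $\mathcal B=\{x\in K_\infty^r:\|x_j\|\le N_j\}$ and $\fa=\iota(O_K^r)$. The image of $\mathcal B$ in $K_\infty$ is the polydisc with radii $R_\tau=\sum_jN_j|\tau\iota(e_j)|$, where $\tau$ runs over the $m$ embeddings. By (\ref{rel}), the kernel of $K_\infty^r\to K_\infty$ is spanned over $\R$ by points of $O_K^r\cap T^{O(1)}\mathcal B$. Rounding along the kernel shows that each point of $\fa$ in the polydisc is the image of a point of $O_K^r\cap T^{O(1)}\mathcal B$.

After multiplication by $q$, these images lie in a sum of $m$ sets, each of them a monomial times $\iota(T^{O(1)}Q)$. Each such set is covered by $T^{O(1)}$ translates of $X$. So the polydisc has at most $T^{O(1)}N$ points of $\fa$, and van der Corput's convex body theorem gives $\prod R_\tau\le T^{O(1)}N|\fa|$. By Minkowski's theorem there is a nonzero $\alpha\in\fa^{-1}$ with $(|\tau\alpha|R_\tau)^m\le T^{O(1)}N$ for all $\tau$. Thus $\cC\le T^{O(1)}$, which is false for small $c$. This proves the claim.

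It follows that $S=\{x\in\Q^r:[x]\in K[e_1]\}$ is a proper subspace. Let $j$ be least with $e_j\notin S$, and put $n=N_j$. Using digits in both directions $[e_1]$ and $[e_j]$ in (\ref{growth}), we get
$$H(u)\min(H(u),n)\ll1/\rho(u).$$
The denominator of $u$ in $\Q(u)$ has norm $H(u)$, and the numerator is its conjugate. There are $O(1)$ possible fields $\Q(u)$. Together with (\ref{height}), this shows that
$$\#\{u:\rho(u)\ge\theta\}\ll\theta^{-1/(4r)}\bigl(\theta^{-1/2}+(n\theta)^{-1}\bigr).$$
Summing dyadically, we see that the $u$ with $\rho(u)\ge n^{-2r}$ contribute $O(N)$.

Finally, suppose that $x\notin S$ and $u[x]=[y]$. Reduction modulo $K[e_1]$ shows that $u$ is determined by the coordinates of $x$ and $y$ of index at least $j$. So only $O(n^{2r})$ values of $u$ contribute at all, and those with $\rho(u)<n^{-2r}$ also contribute $O(N)$.
\end{proof}

\subsection{Large complexity forces many distances}
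We may assume that one of the following holds.

\emph{Case 1: $\log\cC\gg\log N$.} We take $K=\mathcal L$, $\nu=\Pi=1$ and $\Omega=0$.

\emph{Case 2: $\cC=N^{o(1)}$.} We take $K$ from (\ref{cx}) and replace $\iota$ by $\alpha\iota$. We take $\nu$ from Lemma \ref{sieve}, with any $\Phi$, with $R$ a small fixed power of $N$, and with $z$ a large fixed power of $\cC$.

Write $v=\iota(x)$, and regard functions of $v$ as functions of $x$. Put
$$W=\frac{1_Q*1_{2Q}}{|Q|},\qquad\langle g\rangle=\frac1N\sum_xW(x)g(x),$$
so that $1_Q\le W\le1_{3Q}$. The \emph{weight} of a set $E$ is $\langle\nu1_E\rangle$. If $g$ is the Fourier transform of a measure on $(\R/\Z)^r$, let $\|g\|_*$ be the total variation of that measure. Thus $\|g\|_*=1$ for the indicator of a coset of a subgroup, and $\|g\|_*=g(0)$ if $g$ is positive definite. For $\fd$ as in (\ref{exp}), we claim that
\begin{equation}\label{transfer}
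\langle g1_\fd(\nu-1)\rangle\ll\frac{\|g\|_*}{\cC|\fd|},\qquad\langle\nu\Omega\rangle\ll\eta^2+o(1).
\end{equation}
Only Case 2 needs proof, and we may take $g$ to be a character. The push-forward of $Wg$ to $O_K$ is $|Q|^{-1}$ times a convolution of two bounded functions, each supported on $O(N)$ points. So its Fourier transform has $L^1$ norm $O(1)$. It is supported in a cube of volume $\cC^{O(1)}N$. By Parseval's identity and (\ref{exp}), the first expression is $\ll\cC^{O(1)}z^{-1/2}/|\fd|$, which suffices by the choice of $z$. The second estimate follows in the same way. The argument also applies with $1_A*1_{-A}/N$ in place of $W$.

Fix a small $\eta>0$. We impose five conditions on $x$. Each removes weight $O(\sqrt\eta)+o(1)$, with a constant independent of $\eta$.

\medskip
(a) \emph{$\Omega(v)=0$.} This is allowed by (\ref{transfer}).

\medskip
(b) \emph{$v\ne0$, and in Case 2 every conjugate of $v$ has modulus at least $Y=N^{1/m}\cC^{-C}$.} Here $C$ is a large constant. In Case 2, only $o(N)$ points of the cube have $|\tau v|\ll Y$, as one sees by translating them by rational integers. Majorize the condition $|\tau v|<Y$ by a compactly supported positive definite function of $\tau v/Y$, and apply (\ref{transfer}). In both cases, two values $v,v'$ satisfying (b) have $\|v'/v\|\le\cC^{O(1)}$.

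\medskip
For the next condition we may assume that each $N_j$ is either $\cC^{o(1)}$ (\emph{short}) or at least $\cC^{c_1}$ (\emph{long}), where $c_1>0$ is fixed. We take $\eta<c_1/3$. Fixing the short coordinates divides $3Q$ into $\cC^{o(1)}$ \emph{slices}. Write $(v)=\fa(x)\fb(x)$, where $\fa(x)$ is the ideal generated by the image of the slice of $x$.

(c) \emph{The part of $\fb(x)$ composed of primes of norm at most $\cC^\eta$ has norm at most $\cC^{\sqrt\eta}$.} Let $\p$ be such a prime, lying over $p$. If $\p$ divides $\fb$ somewhere on a slice, then $\ord_\p\iota(e_j)=\ord_\p\fa$ for some long $j$. The condition $\p^k|\fb$ then confines $x_j$ to one class modulo $p^{\lceil k/m\rceil}$ once the other coordinates are given. On each slice this condition defines a coset. By (\ref{transfer}) its weight is therefore
$$\ll p^{-\lceil k/m\rceil}+\cC^{-c_1}+\cC^{-1+o(1)}.$$
For each $\p$ take the largest $k$ with $p^{\lceil k/m\rceil}\le\cC^{3\eta}$. These events have total weight $O(\cC^{-\eta})$. Off their union, the logarithm of the norm in question has weighted mean $\ll\sum_{p\le\cC^\eta}(\log p)/p\ll\eta\log\cC$. Now use Markov's inequality.

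\medskip
(d) \emph{Counted with multiplicity, $v$ has $O_\eta(1)$ prime factors of norm above $\cC^\eta$, where in Case 2 we ignore norms in $(z,R^\eta]$.} Since the absolute norm of $v$ is $N^{O(1)}$, only the range $\cC^\eta<|\p|\le z$ of Case 2 needs attention. Let $\mathfrak g$ be generated by the $\iota(e_j)$ with $N_j\ge z^2$. It contains $\gg Nz^{-2r}$ points of $\iota(Q)$, so (\ref{cx}) and a packing argument give $|\mathfrak g|\ll\cC z^{2r}$. Thus $\mathfrak g$ has $O_\eta(1)$ prime factors in this range. As in (c), but using the ideal $\fd$ in (\ref{transfer}), the event $\ord_\p v\ge k+\ord_\p\mathfrak g$ has weight
$$\ll p^{-\lceil k/m\rceil}+z^{-2}+\cC^{-1}|\p|^{-k}$$
for each fixed $k$. The sum over the range is $O_\eta(1)$ for $k=1$, and is $o(1)$ for a suitable $k=O_\eta(1)$. Markov's inequality applies again.

\medskip
Let $\mathcal U$ be the set of quotients $v'/v$, where $x,x'\in Q$ satisfy (b) and (c), $\Nm v=\Nm v'$, and $v,v'$ have the same order at all primes of norm above $\cC^\eta$. By (c), these quotients generate at most $\cC^{2\sqrt\eta+o(1)}$ different ideals. By (b), $|\mathcal U|\le\cC^{3\sqrt\eta}$. For small $\eta$, Lemma \ref{rot} supplies a subspace $S$.

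(e) \emph{If $x\notin S$, then $uv\in\iota(Q)$ for at most $1/\eta$ elements $u\in\mathcal U$.} With $X=\iota(Q)$, majorize the condition $uv\in X$ by $g_u(x)=(1_X*1_{X+X})(uv)/|X|$. Then $g_u\le1$, $\|g_u\|_*\ll1$, and $g_u$ vanishes unless $uv\in\iota(3Q)$. Lemma \ref{rot} and (\ref{transfer}) give $\sum_u\langle\nu g_u(1-1_S)\rangle\ll1$. So (e) removes weight $O(\eta)$.

\medskip
Call $x\in(A-A)\setminus S$ \emph{good} if it satisfies (a)--(e). By (\ref{min}), and (\ref{transfer}) for $1_A*1_{-A}/N$,
$$\sum_{x\notin S}(1_A*1_{-A})(x)\,\nu(v)\ge(\delta-o(1))N^2.$$
We have $1_A*1_{-A}\le NW$. Hence, for small $\eta$, the sum of $\nu$ over the good points is at least $\delta N/2$. By (a), (d) and Lemma \ref{sieve}(i), $\nu\ll_\eta\Pi$ at these points. So there are $\gg_\eta N/\Pi$ good points.

Consider the good points with a given value $n=\Nm v$. In Case 2, condition (a) shows that $n$ determines $\ord_\p v$ for $z<|\p|\le R^\eta$. By (d), $n$ has only $O_\eta(1)$ other prime factors of norm above $\cC^\eta$. So the orders of $v$ at all primes of norm above $\cC^\eta$ can be chosen in $O_\eta(1)$ ways. For each choice, the quotients of the values $v$ lie in $\mathcal U$, and by (e) there are $O_\eta(1)$ points.

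Thus $D(P)\gg N/\Pi$. In Case 1 this says $D(P)\gg N$. In Case 2, by (\ref{Pi}), it gives $D(P)\gg N\sqrt{\log\cC/\log N}$. Both contradict $D(P)\ll N/\sqrt{\log N}$, and Proposition \ref{structure} is proved.\qed

\section{Proof of Theorems \ref{main} and \ref{infinite}}
\begin{proof}[Proof of Theorem \ref{main}]
Take any subsequence with $D(P)\le0.79N/\sqrt{\log N}$. By Propositions \ref{structure} and \ref{dense}, a further subsequence satisfies $D(P)\ge(c_K-o(1))N/\sqrt{\log N}$ for a fixed field $K$. Proposition \ref{const} forces $K=\Q(\sqrt{-3})$. This gives (\ref{bound}), and the last sentence of Proposition \ref{structure} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
By averaging, some disc of diameter $\sqrt x$ contains a set $P$ of $N\sim\pi x/4$ points of $\Lambda$. We have $|P-P|=O(N)$ and $N_\Lambda(x)\ge D(P)$. So Theorem \ref{main} gives $E_\Lambda\ge E_\Sigma$.

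Let $\Lambda$ be periodic with $E_\Lambda=E_\Sigma$. Along a sequence of discs, almost all points of $\Lambda$ lie in a hexagonal lattice. For a large disc, this lattice is then invariant under a basis of periods and meets each of the cosets that form $\Lambda$. So it contains $\Lambda$. After a similarity, $0\in\Lambda=A\cap O_K$, where $K=\Q(\sqrt{-3})$ and $A\subset\widehat O_K$ is open and closed, of measure $\alpha$ say.

Write $\widehat O_K=G\times H\times H$, where $H=\prod_{p\equiv1\,(3)}\Z_p$ and $\Nm(g,x,y)=(\Nm g,xy)$. Put
$$E=\{(g,y)\in G\times H:(\Nm g,y)\in\Nm(A-A)\}.$$
Apply the first inequality of Proposition \ref{dense}, with $f$ the indicator of the product of a disc and $A$. Our assumption of equality shows that $E$ has measure $|E|\le\alpha$.

For $x\in\Z\subset H$ let $A_x\subset G\times H$ be the fibre of $A$. These fibres are periodic in $x$ and have mean measure $\alpha$. If $x'\ne x$ and $(g',y')\in A_{x'}$, the map
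$$(g,y)\mapsto\bigl(g-g',(x-x')(y-y')\bigr)$$
sends $A_x$ into $E$. Hence $|A_x|\le|x-x'|\alpha$. Take for $x'$ the next integer with a nonempty fibre, and sum over a period. We see that equality holds at every nonempty fibre. The same is true with the preceding integer. So these integers are equally spaced, and form a subgroup of $\Z$. The same argument applies to $y$. After dividing $\Lambda$ by a suitable element of $O_K$, we may assume that all fibres in both directions are nonempty, of measure $\alpha$.

For $a\in A_{x-1}$, the open and closed set $A_x-a$ now has full measure in $E$. So all these sets equal a single set $E_0$. Since $E$ is a neighbourhood of 0, we have $0\in E_0$, and thus $A_{x-1}\subset A_x$. By periodicity all the fibres coincide. As $0\in A$, they equal $E_0$, which is therefore a group. By the symmetry between $x$ and $y$, $A=G_0\times H\times H$ for a subgroup $G_0$. Finally $E$, and hence $G_0$, is invariant under multiplying $g$ by a cube root of unity. So $\Lambda$ is an ideal of $O_K$, and is similar to $\Sigma$.
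\end{proof}

\end{document}
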